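\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\real}{{\mathbb R}}
\newcommand{\one}{{\sf 1}}
\newcommand{\Index}{{\mathcal I}}
\newcommand{\style}[1]{{\sc #1}}
\newcommand{\dchifloor}{{\lfloor d\chi\rfloor}}
\newcommand{\dchiceil}{{\lceil d\chi\rceil}}
\newcommand{\ball}{\overline{B_\epsilon(x)}}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\title{Euler integrals and Morse indices without triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baryshnikov and Ghrist showed that the Euler integrals of a continuous
definable function are sums of its values weighted by stratified Morse
indices. We give a short proof from cell decomposition and the Fubini
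theorem for Euler characteristic. It uses no triangulation, trivialization,
stratification, or homology, and its only geometric step takes place in the
plane. The same proof gives an index formula for discontinuous integrands.
\end{abstract}

\noindent
The Euler integral of a real-valued function is defined globally, by step
function approximations, yet it can be computed from local data. This is the
content of the index formula of Baryshnikov and Ghrist \cite{BG},
\[
  \int_X h\,\dchifloor=\int_{\overline X}h\,\Index^*h\,d\chi ,
\]
in which $\Index^*h(x)$ is the Euler characteristic of a sublevel set of $h$
in a small ball about $x$. Their proof changes coordinates so that $h$ becomes
piecewise affine. We leave $h$ as it is and replace the ball by a box. The
formula can then be integrated one coordinate at a time, and it reduces to two
facts: a closed ray has $\chi=0$, and an open ray has $\chi=-1$.

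\section{Constructible functions}

Fix an o-minimal structure on $\real$ containing the piecewise-linear sets.
Balls are taken in any definable norm $\|\cdot\|$, for instance the Euclidean
norm when the structure contains the semialgebraic sets. A definable function
with finitely many real values is called \style{constructible}, whatever its
support, and its integral is $\int\phi\,d\chi=\sum_c c\,\chi\{\phi=c\}$. We
assume only the two facts on which this integral is founded
\cite[Ch.~3; Ch.~4, \S2]{vdD}.

\smallskip\noindent
\style{Cells.} A cell in $\real^{m+1}$ is the graph of a continuous definable
function on a cell in $\real^m$, or the open band between two such functions
$\gamma'<\gamma$ (allowing $\gamma'\equiv-\infty$, $\gamma\equiv+\infty$).
Given finitely many definable subsets of $\real^m$, there is a finite partition
of $\real^m$ into cells which partitions each of them. A definable function of
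one variable is monotone on each interval of some finite subdivision of its
domain.

\smallskip\noindent
\style{Fubini.} There is a finitely additive function $\chi$ on definable sets,
equal to $(-1)^d$ on cells of dimension $d$. For $\phi$ constructible and $P$ a
definable map, the function $p\mapsto\int_{P^{-1}(p)}\phi\,d\chi$ is
constructible and has the same integral as $\phi$. In particular, $\chi$ varies
constructibly in a definable family of sets.

\smallskip
A constructible function of one variable is a step function with finitely many
steps; we write $\phi(s^\pm)$ for its one-sided limits. So if $\phi(p,s)$ is
constructible, then $\lim_{s\to0^+}\phi(p,s)$ is attained for small $s$, and it
is constructible in $p$, since ``for all small $s$'' is a definable condition.
All limits at $0^+$ below are of this kind.

The integral calculus of constructible functions goes back to Viro \cite{Viro}
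and Schapira \cite{Schapira}; for its ties to stratified Morse theory see
\cite{BK,Schurmann}, and for the real-valued theory the survey \cite{CGR}.
Closest to what follows is the specialization of constructible functions by
means of Milnor fibres \cite{FM,MP}. Lemma \ref{lem:local} below is a version of
the known facts that specialization preserves the integral and is trivial at
generic levels. Such facts are usually drawn from sheaf theory, or from
triangulations and stratifications as in \cite[Appendix]{MP}. We prove what we
need directly.

\section{Definable integrands}

Throughout, $X\subset\real^n$ and $h:X\to\real$ are definable. Sets described
by conditions on $h$, such as $\{h<t\}$, are always subsets of $X$.

\subsection{Riemann sums}

\begin{definition}[\cite{BG}]
For bounded $h$, set
\[
  \int_Xh\,\dchifloor=\lim_{N\to\infty}\frac1N\int_X\lfloor Nh\rfloor\,d\chi
  \quad;\quad
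  \int_Xh\,\dchiceil=\lim_{N\to\infty}\frac1N\int_X\lceil Nh\rceil\,d\chi .
\]
\end{definition}

We evaluate the first limit using thin slabs. For $t\in\real$ and definable
$S\subset\real^n$, put
\[
  \mu_t(S)=\lim_{\delta\to0^+}\chi\bigl(S\cap\{t\le h<t+\delta\}\bigr).
\]
This is finitely additive in $S$.

\begin{lemma}\label{lem:sum}
For each $S$, one has $\mu_t(S)=0$ for all but finitely many $t$. If $h$ is
bounded, then
\begin{equation}\label{eq:sum}
  \int_Xh\,\dchifloor=\sum_t t\,\mu_t(\real^n).
\end{equation}
\end{lemma}
\pf Let $e(s)=\chi(S\cap\{h=s\})$, a step function. If $e$ is constant on
$(t,t')$, Fubini gives $\chi(S\cap\{t\le h<t'\})=e(t)-e(t^+)$. Thus
$\mu_t(S)=e(t)-e(t^+)$, which proves the first claim. Cutting an interval
$[a,b)$ at the discontinuities of $e$ gives
$\chi(S\cap\{a\le h<b\})=\sum_{a\le t<b}\mu_t(S)$. With $S=\real^n$ and the
intervals $[\frac jN,\frac{j+1}N)$, this yields
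$\int_X\lfloor Nh\rfloor\,d\chi=\sum_t\lfloor Nt\rfloor\,\mu_t(\real^n)$.
Divide by $N$ and let $N\to\infty$. \qed

Eqn.~[\ref{eq:sum}] is the definable counterpart of the critical value formula
of Bobrowski and Borman \cite[Prop.~2.4]{BB}; compare also
\cite[Thm.~3.1]{JM}. It attaches weights to levels, and these must now be
distributed among points.

\subsection{Small neighborhoods}

The two iterated limits of a constructible function can differ, as
$\one_{\{a<b\}}$ shows at the origin. The next lemma rules this out for the
functions we meet. Its device, cells which meet quadrants in cells, is a simple
planar instance of an idea developed by Basu, Gabrielov, and Vorobjov
\cite{BGV}; compare the regular cells of \cite[Ch.~3]{vdD}.

\begin{lemma}\label{lem:square}
Fix $t$, $S$, and definable functions $f,g:X\to\real$. Then
$\mu_t(S\cap\{f\le a,\ g\le b\})$ is constant on some square $0<a,b<\eta$.
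\end{lemma}
\pf The quantities $\mu_t(S\cap\{f>a\})$ and $\mu_t(S\cap\{g>b\})$ are step
functions of one variable. By inclusion-exclusion, it therefore suffices to
treat $\mu_t(S\cap\{f>a,\ g>b\})$.

Partition $\real^3$ into cells $C$ on which the constructible function
\[
  w(\delta,u,v)=\chi\bigl(S\cap\{t\le h<t+\delta,\ f=u,\ g=v\}\bigr)
\]
takes constant values $w_C$. Each $C$ is the graph of a function
$\gamma(\delta,u)$, or a band with upper boundary $\gamma(\delta,u)$. A nonempty
slice $C_\delta$ is a cell in the $(u,v)$-plane, lying over a point or an open
interval $U$; its dimension $d_C$ does not depend on $\delta$. We may assume
that $\gamma(\delta,\cdot)$ is monotone on $U$. Indeed, subdivide the base of
$C$ into cells which partition the two definable sets where $\gamma$ is locally
nondecreasing in $u$, respectively locally nonincreasing in $u$. Each new
interval $U$ meets one of these sets, by piecewise monotonicity, and so lies in
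it.

The set $\{u\in U: u>a,\ \gamma(\delta,u)>b\}$ is now convex and open in $U$.
Hence the part of $C_\delta$ in the quadrant $\{u>a,\ v>b\}$, which is a graph
or a band over this set, is either empty or a cell of dimension $d_C$. Fubini
for the map $(f,g)$ gives
\[
  \mu_t\bigl(S\cap\{f>a,\ g>b\}\bigr)=\sum_C(-1)^{d_C}\,w_C\,m_C(a,b),
\]
where $m_C(a,b)$ is $1$ if $C_\delta$ meets the quadrant for all small
$\delta>0$, and is $0$ otherwise. The quadrant grows as $a$ and $b$ decrease.
So either $m_C$ vanishes for all $a,b>0$, or it equals $1$ at some positive
$(a_0,b_0)$ and hence on all of $(0,a_0]\times(0,b_0]$. \qed

\subsection{Localization}

Define the \style{local weight} of the level $t$ at a point $x\in\real^n$ by
\[
  J_t(x)=\lim_{\epsilon\to0^+}\mu_t\bigl(\ball\bigr),
\]
where $\ball$ is the closed ball. It is constructible in $(t,x)$ and vanishes
for $x\notin\overline X$.

\begin{lemma}\label{lem:local}
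{\rm(i)} If the slab $\{t\le h<t+\delta\}$ is bounded for some $\delta>0$, then
$\int J_t\,d\chi=\mu_t(\real^n)$.
{\rm(ii)} For all but finitely many $t$, the function $J_t$ is identically zero.
\end{lemma}
\pf Fix $t$. Put $r_0=0$ and $r_k(y)=\max_{i\le k}|y_i-x_i|$, and localize in
the first $k$ coordinates:
\[
  \nu_k(S)=\lim_{\epsilon\to0^+}\mu_t\bigl(S\cap\{r_k\le\epsilon\}\bigr).
\]
This is additive in $S$ and is a constructible function of $x_1,\dots,x_k$.
Clearly $\nu_0=\mu_t$. At the other end, $\nu_n(\real^n)=J_t(x)$: apply Lemma
\ref{lem:square} to $f=r_n$ and $g=\|y-x\|$, noting that $\{f\le a,\ g\le b\}$
is a cube for $a\ll b$ and a ball for $b\ll a$.

Next apply Lemma \ref{lem:square} to $f=r_{k-1}$ and $g=|y_k-x_k|$. Comparing
$a=b$ with $a\ll b$ gives
\begin{equation}\label{eq:step}
  \nu_k(S)=\lim_{b\to0^+}\nu_{k-1}\bigl(S\cap\{|y_k-x_k|\le b\}\bigr)
          =F(x_k^+)-G(x_k^-),
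\end{equation}
where $F(s)=\nu_{k-1}(S\cap\{y_k\le s\})$ and $G(s)=\nu_{k-1}(S\cap\{y_k<s\})$
are step functions which do not depend on $x_k$. Both claims follow from this
equation.

(i) Take $S=\real^n$. As the slab is bounded, $F$ and $G$ equal $0$ near
$-\infty$ and $\nu_{k-1}(\real^n)$ near $+\infty$. The right-continuous step
function $F(s^+)$ is thus a linear combination of indicators of closed rays
$[c,\infty)$, which have $\chi=0$. The left-continuous step function $G(s^-)$ is
a combination of indicators of open rays $(c,\infty)$, which have $\chi=-1$,
and the coefficients sum to $\nu_{k-1}(\real^n)$. Therefore
\[
  \int_\real\nu_k(\real^n)\,d\chi(x_k)=\nu_{k-1}(\real^n).
\]
Integrate $J_t$ over $x_n,\dots,x_1$ in turn and use Fubini.

(ii) Fix $x$. For rationals $p<x_k<q$ close enough to $x_k$,
Eqn.~[\ref{eq:step}] reads
\[
  \nu_k(S)=F(q)-G(p)=\nu_{k-1}\bigl(S\cap\{p\le y_k\le q\}\bigr).
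\]
Using this for $k=n,\dots,1$ shows that $J_t(x)=\mu_t(Q)$ for some box $Q$ with
rational vertices. There are countably many such boxes, and by Lemma
\ref{lem:sum} each has $\mu_t(Q)\ne0$ for only finitely many $t$. The definable
set $\{t:J_t\not\equiv0\}$ is therefore countable. It contains no interval, so
it is finite. \qed

\subsection{Morse indices}

Continuity has played no part so far, and the first form of the index formula
does without it.

\begin{theorem}\label{thm:general}
If $h$ is bounded and has bounded support, then $\sum_t tJ_t$ is constructible
and
\[
  \int_Xh\,\dchifloor=\int_{\overline X}\Bigl(\sum_t t\,J_t\Bigr)d\chi .
\]
\end{theorem}
\pf The sum is finite by Lemma \ref{lem:local}(ii). For $t\ne0$ and
$\delta<|t|$, the slab $\{t\le h<t+\delta\}$ lies in the support of $h$. So
Lemma \ref{lem:local}(i) may be substituted into each nonzero term of
Eqn.~[\ref{eq:sum}], and indeed into every term with $t\neq0$. \qed

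The formula of Baryshnikov and Ghrist evaluates $h$ on $\overline X$.
Accordingly, we call $h$ \style{continuous with compact support} if it extends
to such a function on $\overline X$, again written $h$.\footnote{This includes
every continuous $h:X\to\real$ supported in a compact set $K\subset X$. The
extension by zero is continuous on $K$ and vanishes on
$\overline{X\setminus K}$, and these two closed sets cover $\overline X$.}
The set $X$ need not be bounded, closed, or locally closed.

\begin{definition}[\cite{BG}]
The \style{co-index} of $h$ at $x\in\overline X$ is
\[
  \Index^*h(x)=\lim_{\epsilon\to0^+}\ \lim_{\delta\to0^+}
     \chi\bigl(\ball\cap\{h<h(x)+\delta\}\bigr),
\]
and the \style{index} is $\Index_*h=\Index^*(-h)$.
\end{definition}

\begin{theorem}[Baryshnikov--Ghrist]\label{thm:main}
Let $h:X\to\real$ be definable and continuous with compact support. Then
$h\,\Index^*h$ and $h\,\Index_*h$ are constructible, and
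\[
  \int_Xh\,\dchifloor=\int_{\overline X}h\,\Index^*h\,d\chi
  \quad;\quad
  \int_Xh\,\dchiceil=\int_{\overline X}h\,\Index_*h\,d\chi .
\]
\end{theorem}
\pf Let $x\in\overline X$. If $t\ne h(x)$, then by continuity small balls about
$x$ miss thin slabs at level $t$, so $J_t(x)=0$. If $t=h(x)$, additivity gives
\[
  \Index^*h(x)-J_t(x)=\lim_{\epsilon\to0^+}\chi\bigl(\ball\cap\{h<t\}\bigr).
\]
The set $\{h<t\}$ omits $x$, and its intersection with the sphere of radius $r$
about $x$ has a constant Euler characteristic $c$ for small $r>0$. By Fubini,
the limit is $c\,\chi((0,\epsilon])=0$. Hence $\sum_t tJ_t=h\,\Index^*h$ on
$\overline X$, and Theorem \ref{thm:general} gives the first formula. The
second is the first applied to $-h$, since
$\lceil Nh\rceil=-\lfloor-Nh\rfloor$. \qed

\section{The role of triangulation}

The proof in \cite{BG} is a brief computation on one simplex, but two results
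stand behind it. The first is the triangulation theorem for definable
\emph{functions}, a strengthening of the triangulation theorem for sets. It is
itself built on cell decomposition, by an induction on dimension which uses the
field structure \cite[Ch.~4]{Coste}. The second, left implicit in \cite{BG}, is
that the co-index survives the triangulating homeomorphism, although this map
does not carry balls to balls.

The argument above removes the first result altogether, and Lemma
\ref{lem:square} contains the second. For if $\Phi$ is a definable homeomorphism
of $\overline X$ onto a subset of Euclidean space, take $f=\|y-x\|$ and
$g=\|\Phi(y)-\Phi(x)\|$. The regimes $a\ll b$ and $b\ll a$ then compute $J_t(x)$
before and after the change of coordinates. Thus the one geometric lemma used
here does a job that the proof by triangulation also needs done, and the rest is
a calculation with step functions of one variable.

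\end{document}
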